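\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}
\allowdisplaybreaks[4]

\title{Positivity and completeness of the multi-indexed\\ Askey-Wilson type polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The orthogonality of the exceptional and multi-indexed continuous Hahn, Wilson and Askey-Wilson polynomials has so far rested on the assumption that a denominator has no zero in a complex strip. This assumption is removed. For any multi-index with negative virtual energies, provided the denominator of the weight does not vanish on the real line, the polynomials form a complete orthogonal system for a positive definite inner product. The zeros in the strip are real in the sinusoidal coordinate, and each adds one positive discrete term to the usual integral. The deformed Hamiltonian is hermitian in the usual sense if and only if there is no such zero. Explicit parameter ranges are given. The proofs invert the difference operator by a Cauchy kernel, which also yields Sturm's oscillation theorem for factorised Hamiltonians with pure imaginary shifts and general positive weights.
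\end{abstract}

\section{Introduction}

Odake and Sasaki found infinitely many exceptional Wilson and Askey-Wilson polynomials in \cite{os09}. In \cite{os10} they rederived them, together with a continuous Hahn family, by a Darboux-Crum transformation. Repeating the transformation gives the multi-indexed polynomials \cite{os13,o19}. All of them solve Schr\"odinger equations of discrete quantum mechanics with pure imaginary shifts \cite{review}.

The algebraic side of this theory is well developed, but its analytic basis is conditional. Orthogonality is obtained by moving a contour across a strip, which requires the denominator polynomial to have no zero there. This requirement was worked out for degree one in \cite{os09}. Otherwise it has been assumed or checked numerically. In \cite{os13} the determination of the parameters for which the Hamiltonians are hermitian and the weights positive is singled out and left open, as is the possibility that the residues inside the strip cancel. There is a similar gap for general Hamiltonians: non-degeneracy of the spectrum and interlacing of the nodes have had to be assumed or verified case by case \cite{gos}.

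In this paper we prove that positivity and completeness hold whether or not there are zeros in the strip. The zeros can only lie on a real segment, and their contributions are positive, so they never cancel (Theorem~\ref{thm:main}). Hermiticity in the usual sense is thereby reduced to counting real roots. We then count the nodes of the eigenfunctions (Theorem~\ref{thm:nodes}). We give explicit hermitian ranges for the three families of \cite{os10}, and for all Wilson and Askey-Wilson multi-indices of one type (Theorem~\ref{thm:range}). Finally we prove the oscillation theorem for general weights (Theorem~\ref{thm:osc}).

Exceptional polynomials go back to G\'omez-Ullate, Kamran and Milson \cite{gkm}. For differential equations only real zeros of the denominator matter, and these are controlled by Sturm-type arguments \cite{os11}. For real shifts, positivity has been studied by Dur\'an through duality \cite{duran}. Mass points of the undeformed polynomials are classical \cite{wilson,aw}. Sturm-Liouville problems for the Askey-Wilson operator were set up by Brown, Evans and Ismail \cite{bei}, and an integral inverse of that operator is due to Brown and Ismail \cite{bi}. We borrow three further ideas: the Picone identity of disconjugacy theory \cite{coppel}, the counting of zeros of Cauchy transforms \cite{ns}, and the Gantmacher-Krein method of exterior powers \cite{gk}. A related count of complex zeros appears in the work of Fisher and Micchelli on widths \cite{fm}.

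Section two describes the original systems in \S\,\ref{sec:org} and the deformed systems in \S\,\ref{sec:def}, where Theorems~\ref{thm:main}--\ref{thm:range} are stated. The determinant identities are collected in \S\,\ref{sec:det}. Section three contains the proofs and the general oscillation theorem. Section four gives a summary, an example and the questions that remain.

\section{The original and deformed systems}

\subsection{The original systems}
\label{sec:org}

We write cH, W and AW for the continuous Hahn, Wilson and Askey-Wilson cases:
\[
\begin{array}{lllll}
\text{cH}:&I=\mathbb{R},&\eta=x,&\varphi=1,&\gamma=1,\\
\text{W}:&I=(0,\infty),&\eta=x^2,&\varphi=2x,&\gamma=1,\\
\text{AW}:&I=(0,\pi),&\eta=\cos x,&\varphi=2\sin x,&\gamma=-\log q>0.
\end{array}
\]
Put
\[
f^{\pm}(x)=f(x\pm i\tfrac{\gamma}{2}),\qquad Df=-i(f^+-f^-),\qquad
S=\{|\im x|\le\tfrac{\gamma}{2}\},\qquad R=\eta(S).
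\]
The closed upper and lower halves of $S$ are $S_\pm$. The region $R$ is a strip, a filled parabola or a filled ellipse. Its \emph{real segment} $R\cap\mathbb{R}$ is $\mathbb{R}$, $[-\frac14,\infty)$ or $[-\cosh\frac\gamma2,\cosh\frac\gamma2]$. A function of $x$ is \emph{symmetric} if it is a function of $\eta$, and its zeros are then counted in $\eta$. It is \emph{real} if $f^*=f$, where $f^*(x)=\overline{f(\bar x)}$.

The parameters are $\lambda=(a_1,a_2)$ for cH and $\lambda=(a_1,\dots,a_4)$ otherwise, with $\re a_j>0$ for cH and W, and $0<|a_j|<1$ for AW. For W and AW each of the pairs $(a_1,a_2)$ and $(a_3,a_4)$ is real or complex conjugate. The shift $\lambda\to\lambda+\delta$ means $a_j\to a_j+\frac12$, or $a_j\to q^{1/2}a_j$ for AW. With a double sign denoting a product, the weight is
\[
w(x;\lambda)=
\begin{cases}
\prod_{j=1}^2\Gamma(a_j+ix)\Gamma(\bar a_j-ix)&:\text{cH}\\
\Gamma(\pm2ix)^{-1}\prod_{j=1}^4\Gamma(a_j\pm ix)&:\text{W}\\
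(e^{\pm2ix};q)_\infty\prod_{j=1}^4(a_je^{\pm ix};q)_\infty^{-1}&:\text{AW}.
\end{cases}
\]
After removal of the groundstate factor, the Hamiltonian of \cite{os10} is
\begin{equation}
Hf=-w_0^{-1}D(w_1Df),\qquad w_0=w(x;\lambda),\quad w_1=\varphi^{-2}w(x;\lambda+\delta).
\label{H}
\end{equation}
Its eigenfunctions are the cH, W or AW polynomials $f_n=P_n(\eta;\lambda)$ \cite{kls}, with eigenvalues $0=E_0<E_1<\cdots$ and norms $h_n=\int_Iw_0f_n^2\,dx$. They are complete in $L^2(w_0)$, since $I$ is bounded or the weight decays exponentially. As $Df_n\propto\varphi P_{n-1}(\eta;\lambda+\delta)$, the functions $w_1Df_n$ ($n\ge1$) form a complete orthogonal system in $L^2(1/w_1)$.

\subsection{The deformed systems}
\label{sec:def}

The type I \emph{virtual state} of degree $v$ is $u=\nu\xi/\Theta$ with $\xi=P_v(\eta;\mathfrak{t}\lambda)$. It solves $Hu=eu$ \cite{os10,os13,o19}. The data are
\begin{align*}
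\text{cH}:\quad&\mathfrak{t}\lambda=(1-\bar a_1,a_2),\quad
e=-(2\re a_1-v-1)(2\re a_2+v),\\
&\nu=\bigl(\Gamma(a_1+ix)\Gamma(\bar a_1-ix)\bigr)^{-1},\quad\Theta=e^{-\pi x};\\
\text{W}:\quad&\mathfrak{t}\lambda=(1-a_1,1-a_2,a_3,a_4),\quad
e=-(a_1+a_2-v-1)(a_3+a_4+v),\\
&\nu=\bigl(\Gamma(a_1\pm ix)\Gamma(a_2\pm ix)\bigr)^{-1},\quad\Theta=1;\\
\text{AW}:\quad&\mathfrak{t}\lambda=(q/a_1,q/a_2,a_3,a_4),\quad
e=-(1-a_1a_2q^{-v-1})(1-a_3a_4q^v),\\
&\nu=(a_1e^{\pm ix},a_2e^{\pm ix};q)_\infty,\quad
\Theta=(-q^{\frac14}e^{\pm ix},-q^{\frac34}e^{\pm ix};q)_\infty .
\end{align*}
Type II is obtained by interchanging $a_1$ with $a_2$ for cH, and the two pairs otherwise. Our $u$ differs from the virtual state of those papers by an $i\gamma$-periodic factor, which has no effect on the deformation.

Let $\rho_r=1/w_1$ for even $r$ and $\rho_r=w_0$ for odd $r$, and define
\[
\chi_0(f)=f,\qquad \chi_{r+1}(f)=\rho_r^{-1}D\chi_r(f),
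\qquad\text{so that}\quad\chi_{r+2}(f)=-\chi_r(Hf).
\]
Let $X_m(f)$ be the column with entries labelled by $r=0,\dots,m-1$. Its $r$-th entry is $\chi_r(f)$ if $r\equiv m-1\pmod2$. Otherwise it is $\chi_r(f)^-$ on $S_+$ and $\chi_r(f)^+$ on $S_-$. Thus only values in $S$ occur. Because $\chi_r^+-\chi_r^-=i\rho_r\chi_{r+1}$, the two determinations differ by row operations, and
\[
\Omega[g_1,\dots,g_m]=\det\bigl(X_m(g_1),\dots,X_m(g_m)\bigr),\qquad\Omega[\ ]=1,
\]
is a single analytic function. By row reduction, it is the Casoratian of the $g_j$ times a factor that does not depend on them.

For a list $\cD=(u_1,\dots,u_M)$ of virtual states $u_j=\nu_j\xi_j/\Theta$ with energies $e_j$, put
\begin{gather*}
\Omega_\cD=\Omega[u_1,\dots,u_M],\qquad \cA f=\Omega[u_1,\dots,u_M,f],\qquad
\Pi(E)=\prod_{j=1}^M(E-e_j),\\
w_\cD=\frac{\rho_{M+1}}{\Omega_\cD^+\Omega_\cD^-},\qquad
\phi_{\cD n}=\sqrt{w_\cD}\,\cA f_n .
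\end{gather*}
The $\phi_{\cD n}$ are the Darboux-Crum transforms of the original eigenfunctions, and have the same energies $E_n$. Apart from a factor independent of $n$ and from normalisation, they are the multi-indexed polynomials. The exceptional polynomials of \cite{os10} are the case $M=1$, $v=\ell$, with shifted parameters.

The \emph{denominator} is the real entire function of $\eta$ given by
\begin{equation}
\Xi_\cD(\eta(x))=\frac{\det\bigl((\nu_j\xi_j)(x^{(k)})\bigr)_{j,k}}
{\prod_{k<l}\bigl(\eta(x^{(l)})-\eta(x^{(k)})\bigr)},\qquad
x^{(k)}=x+i\tfrac{M+1-2k}{2}\gamma .
\label{Xi}
\end{equation}
It is the denominator polynomial of \cite{os13,o19} times gamma factors or $q$-products. These factors have no zeros in $R$ when all $\re a_j>\frac M2$ (all $|a_j|<q^{M/2}$ for AW), but we do not need this restriction. A zero of $\Xi_\cD$ on the boundary of $R$ is a real zero of $\Xi_\cD^+\Xi_\cD^-$, the denominator of the weight.

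\begin{theorem}
\label{thm:main}
Let $\cD$ consist of virtual states of either type with $e_j<0$. Assume that $\Xi_\cD$ has no zero on the boundary of $R$, and let $N$ be the number of its zeros in $R$, counted with multiplicity.
\begin{enumerate}
\item[(i)] All $N$ zeros lie on the real segment.
\item[(ii)] There are vectors $z_n\in\mathbb{R}^N$ such that
\begin{equation}
\int_I\phi_{\cD n}\phi_{\cD m}\,dx+z_n\cdot z_m=\Pi(E_n)\,h_n\,\delta_{nm},
\label{orth}
\end{equation}
and the pairs $(\phi_{\cD n},z_n)$, $n\ge0$, are complete in $L^2(I)\oplus\mathbb{C}^N$.
\item[(iii)] The $\phi_{\cD n}$ are mutually orthogonal in $L^2(I)$, that is, the deformed Hamiltonian is hermitian on their span, if and only if $N=0$.
\item[(iv)] Write the zeros as $\eta(x_k)$, with $\re x_k\in\bar I$ and $0\le\im x_k<\frac\gamma2$. If they are simple and $\varphi(x_k)\Theta(x_k)\Xi_\cD(\eta(x_k-i\gamma))\ne0$ for all $k$, then
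\begin{equation}
z_n\cdot z_m=\sum_{k=1}^N2\pi i\Res_{x=x_k-i\gamma/2}\phi_{\cD n}\phi_{\cD m},
\label{mass}
\end{equation}
and each term is a positive semi-definite form of rank one in $(n,m)$.
\end{enumerate}
\end{theorem}

So in the situation (iv) the orthogonality measure is the usual weight plus one positive mass at each point $\eta(x_k-i\frac\gamma2)$.

\begin{theorem}
\label{thm:nodes}
Let all $e_j<0$, and assume that none of the denominators of $(u_1,\dots,u_k)$, $1\le k\le M$, has a zero in $R$. Then $\phi_{\cD n}$ has exactly $n$ zeros in $I$. They are simple and interlace those of $\phi_{\cD\,n+1}$.
\end{theorem}

\begin{theorem}
\label{thm:range}
Let $\cD$ consist of type I states of distinct degrees, the largest being $d\ge1$. Put $\theta=\frac d2+1$ if $M=1$, and $\theta=d+\frac M2$ if $M\ge2$. Let $a_1,a_2$ be real, and assume, for $j=1,2$ and $k=3,4$,
\begin{align*}
\text{cH}:\quad&\theta<a_1<a_2+1,\quad M=1,\quad d\text{ even},\\
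\text{W}:\quad&\theta<a_j<\re a_k+1,\\
\text{AW}:\quad&q^{\theta}>a_j>q|a_k| .
\end{align*}
Then no denominator of a sublist of $\cD$ has a zero in $R$. Hence the deformed Hamiltonian is hermitian, its eigenfunctions are complete in $L^2(I)$, and Theorem~\ref{thm:nodes} applies.
\end{theorem}

In the parametrisation of \cite{os10}, the ranges for $M=1$ are independent of $\ell$:
\begin{equation}
\text{cH}:\ \tfrac12<a_1<a_2,\qquad
\text{W}:\ \tfrac12<a_j<\re a_k,\qquad
\text{AW}:\ q^{1/2}>a_j>|a_k| .
\label{ranges}
\end{equation}
For W the constant $\frac12$ cannot be lowered. Indeed, for $\ell=1$ and parameters $(a,a,\frac12,\frac12)$ with $0<a<\frac12$, the deforming polynomial vanishes at $\eta=-\frac a2\in R$.

\subsection{Properties of the determinants $\Omega$}
\label{sec:det}

We need four formulas. For any list $\cC$ of $m$ functions,
\begin{equation}
D\Bigl(\frac{\Omega[\cC,g]}{\Omega[\cC,f]}\Bigr)
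=\frac{\rho_m\,\Omega[\cC]\,\Omega[\cC,f,g]}{\Omega[\cC,f]^+\,\Omega[\cC,f]^-}.
\label{I1}
\end{equation}
After row operations, $\Omega[\cC,f]^+$ and $\Omega[\cC,f]^-$ differ only in the last row, by $i\rho_m\chi_{m+1}$. So \eqref{I1} is Sylvester's determinant identity.

If the members of $\cC$ solve the Schr\"odinger equation, $Hf=Ef$ and $Hg=E'g$, then
\begin{equation}
D\Bigl(\frac{\Omega[\cC,f,g]}{\Omega[\cC]}\Bigr)
=(E-E')\,\frac{\rho_{m+1}\,\Omega[\cC,f]\,\Omega[\cC,g]}{\Omega[\cC]^+\,\Omega[\cC]^-}.
\label{I2}
\end{equation}
For $m=0$ this follows from $\Omega[f,g]^\pm=f\chi_1(g)^\pm-g\chi_1(f)^\pm$. If it holds for $\cC$, then together with \eqref{I1} it says that $\Omega[\cC,f,g]/\Omega[\cC]$ solves an equation of the form \eqref{H}, with energy $E'-E$ and weights
\[
w_0'=\frac{\rho_m\Omega[\cC]^2}{\Omega[\cC,f]^+\Omega[\cC,f]^-},\qquad
w_1'=\frac{\Omega[\cC]^+\Omega[\cC]^-}{\rho_{m+1}\Omega[\cC,f]^2}.
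\]
The case $m=0$ for that equation, combined with \eqref{I1}, is \eqref{I2} for the list $(\cC,f)$.

Next fix $n$ and put
\[
\tau_j=(-1)^{M-j}\Omega[u_1,\dots,\widehat{u_j},\dots,u_M],\qquad
\beta_j=\Pi_j(E_n)\,\Omega[u_j,f_n],\qquad\Pi_j(E)=\frac{\Pi(E)}{E-e_j}.
\]
By \eqref{I2}, $D\beta_j=-\Pi(E_n)w_0u_jf_n$. In the determinant $\cA f_n$, add $E_n$ times row $r$ to row $r+2$, working upwards, and expand along the first two rows. This gives
\begin{equation}
\cA f_n=\sum_j\tau_j\beta_j\quad(M\text{ odd}),\qquad
\cA f_n=\sum_j\tau_j\beta_j^\pm\quad(M\text{ even, either sign}).
\label{I3}
\end{equation}

Finally,
\begin{equation}
\Omega_\cD=\text{const}\cdot\frac{\Xi_\cD}{\prod_{k=1}^M\Theta(x^{(k)})}
\prod_{k=1}^{\lfloor M/2\rfloor}\frac{w(x;\lambda+(M+1-2k)\delta)}{\varphi(x)} .
\label{I4}
\end{equation}
Since $\Omega$ is proportional to the Casoratian, it suffices to see that $\Omega[f_0,\dots,f_{M-1}]$ is a constant multiple of the last product. This follows by induction from \eqref{I1} and from $(w/\varphi)^+(w/\varphi)^-\propto\varphi^{-2}w(x;\lambda+\delta)w(x;\lambda-\delta)$.

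\section{Inversion of the Darboux-Crum transformations}

\subsection{General setting}
\label{sec:gen}

Define
\[
s(x)=e^{2\pi x/\gamma}\ \ (\text{cH}),\qquad\cosh\frac{2\pi x}{\gamma}\ \ (\text{W}),\qquad
\frac1{\operatorname{dn}(\mathbf{K}x/\pi)}\ \ (\text{AW}),
\]
where the Jacobi function has quarter periods with $\mathbf{K}'/\mathbf{K}=\gamma/4\pi$. In each case $s$ is symmetric, is positive and increasing on $I$, and satisfies $s^\pm=-s$. It maps the interior of $R$ conformally onto the sphere slit along the closure of $-s(I)$, and real $\eta$ corresponds to real or infinite $s$. The lines $I\pm i\frac\gamma2$ go to the two banks of the slit.

For AW the poles of $s$ are the zeros of $\Theta$. The zeros of $s'$ in $S$ are simple. They are the finite end points of $I$ and their shifts by $\pm i\frac\gamma2$, up to symmetry. Each factor $w/\varphi$ in \eqref{I4} is holomorphic in $S$ and has exactly these zeros.

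Let $\cO(d)$ be the space of symmetric functions, meromorphic near $S$, that are bounded in $S$ by $C(1+|x|)^C(1+|s|)^d$ for some $C$. Stirling's formula gives
\[
f_n\in\cO(0),\quad\chi_1(f_n)/s'\in\cO(-2),\qquad
u_j\in\cO(1),\quad\chi_1(u_j)/s'\in\cO(-1).
\]
Hence a determinant with $m$ columns, of which $M$ are virtual states and the rest polynomials, satisfies
\begin{equation}
\Omega/(s')^{\lfloor m/2\rfloor}\in\cO\bigl(M-2\lfloor m/2\rfloor\bigr).
\label{growth}
\end{equation}
For $\Omega_\cD\not\equiv0$, the reciprocal of this quotient obeys the reciprocal bound away from the finitely many zeros of $\Xi_\cD$ in $R$. For AW this is \eqref{I4}. For cH and W it holds because, after gamma and exponential factors are taken out of the rows and columns, all entries are rational functions.

Fix $x_*\in I$, put $s_*=s(x_*)$, and define
\[
Kh(x)=\int_Ik(x,y)h(y)\,dy,\qquad
k(x,y)=\frac{s'(y)}{2\pi}\Bigl(\frac1{s_*+s(y)}-\frac1{s(x)+s(y)}\Bigr).
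\]

\begin{lemma}
\label{lem:cauchy}
\begin{enumerate}
\item[(a)] If $F\in\cO(0)$, then $F=F(x_*)+KDF$ in the interior of $S$.
\item[(b)] If $F\in\cO(-1)$ and $\beta=s'F$, then in the interior of $S$
\[
F(x)=-\frac1{2\pi}\int_I\frac{DF(y)\,s'(y)}{s(x)+s(y)}\,dy,\qquad
\beta(x)=\frac{s'(x)}{2\pi}\int_I\frac{D\beta(y)}{s(x)+s(y)}\,dy .
\]
\item[(c)] Let $h$ be holomorphic and $O((1+|x|)^C(1+|s|)^{-1})$ in a thin strip about the real axis, with $\varphi h$ symmetric. Then $h=DF$ for some $F\in\cO(-1)$.
\item[(d)] If $F\in\cO(d)$ and $\beta/s'\in\cO(-2-d)$, then $\int_I(\beta\,DF+F\,D\beta)\,dx=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are Cauchy's formula in the slit $s$-plane, where $\pm iDF$ is the jump across the slit.

For (c) in the AW case, expand $h$ in a sine series, use $D\cos nx=-2\sinh\frac{n\gamma}2\sin nx$, and adjust the constant term. In the other two cases take
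\[
F(x)=-\frac1{2\gamma}\int_{\mathbb{R}}h(y)\Bigl(1+\tanh\frac{\pi(y-x)}\gamma\Bigr)dy .
\]
A small shift of the contour continues $F$ across the boundary of $S$. The bound follows because the bracket is $O(\min(1,e^{2\pi\re(y-x)/\gamma}))$.

For (d), write $i(\beta DF+FD\beta)=(\beta^+F-\beta F^-)-(\beta^-F-\beta F^+)$. The function $\beta F^\mp$ is holomorphic in $S_\pm$, and it is periodic or decays exponentially. So each bracket integrates to zero over a period or over $\mathbb{R}$. The left hand side is symmetric, which gives the integral over $I$.
\end{proof}

The next lemma replaces Rolle's theorem.

\begin{lemma}
\label{lem:rolle}
\begin{enumerate}
\item[(a)] Let $h\not\equiv0$ be real with at most $m$ sign changes on $I$, let $Kh$ converge absolutely, and let $c\in\mathbb{R}$. Then $F=c+Kh$ has at most $m+1$ zeros in the interior of $R$.
\item[(b)] If $F\in\cO(0)$ is real and $DF$ has no zero on $I$, then $F$ has no non-real zero in $R$, and it is strictly monotone on the real segment.
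\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise choose at least $m+2$ zeros forming a set closed under conjugation. Let $p$ be the real polynomial whose roots are the corresponding finite values of $s$. Let $r\neq0$ be a real polynomial of degree at most $m$ with $r(-s(y))h(y)\ge0$. As a function of $s$, $Fr/p$ has no residue at the roots of $p$ nor, for AW, at infinity. Computing the sum of these residues under the integral sign gives
\[
\int_I\frac{r(-s(y))}{p(-s(y))}\,h(y)s'(y)\,dy=0 .
\]
This is impossible, since $p(-s(y))$ has constant sign.

(b) By Lemma~\ref{lem:cauchy}(a), $dF/ds$ and $\im F/\im s$ are the integrals of $s'DF/2\pi$ against $(s+s(y))^{-2}$ and $|s+s(y)|^{-2}$. On the boundary, $2\im F^+=DF\ne0$.
\end{proof}

\begin{lemma}
\label{lem:inter}
Let $g_0,g_1,\dots$ be real analytic on $I$ and orthogonal for a positive weight. Suppose that each non-trivial real combination of $g_0,\dots,g_n$ has at most $n$ zeros in $I$, counted with multiplicity. Then each such combination of $g_m,\dots,g_n$ changes sign at least $m$ times. The $n$ zeros of $g_n$ are simple and interlace those of $g_{n+1}$.
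\end{lemma}

\begin{proof}
Suppose that a combination $g$ of $g_m,\dots,g_n$ has $r<m$ sign changes. Some combination of $g_0,\dots,g_r$ vanishes at these points, and then it changes sign exactly there. It cannot be orthogonal to $g$, which is a contradiction. So a combination of $g_n$ and $g_{n+1}$ has at least $n$ sign changes and at most $n+1$ zeros, hence no multiple zero. The Wronskian of $g_n$ and $g_{n+1}$ therefore never vanishes, which gives the interlacing.
\end{proof}

\subsection{Positivity and completeness}
\label{sec:main}

We now prove Theorem~\ref{thm:main}. The idea is that $\cA$ is a partial isometry for the quadratic form of $\Pi(H)$, and that its kernel has dimension $N$.

\paragraph{The quadratic form.}
Let $\cV$ be the space of functions $f$ such that, for $0\le r<M$,
\[
\chi_r(f)\in\cO(0)\quad(r\text{ even}),\qquad\chi_r(f)/s'\in\cO(-2)\quad(r\text{ odd}).
\]
It contains the polynomials in $\eta$. Write $(f,g)=\int_Iw_0fg\,dx$. Repeated use of Lemma~\ref{lem:cauchy}(d) gives
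\[
\int_I\rho_{r+1}\chi_r(f)\chi_r(f_n)\,dx=E_n^r\,(f,f_n)\qquad(0\le r\le M),
\]
and also $(\chi_r(f),1)=0$ for even $r\ge2$. By the completeness statements of \S\,\ref{sec:org},
\[
\int_I\rho_{r+1}|\chi_r(f)|^2dx=\sum_nE_n^r\,|(f,f_n)|^2/h_n .
\]
Since $e_j<0$, all coefficients of $\Pi$ are positive. Therefore
\[
B(f,g)=\sum_n\Pi(E_n)(f,f_n)(g,f_n)/h_n
\]
is a bilinear form on $\cV$, and $B(f,f^*)^{1/2}$ is a norm in which the polynomials are dense. Convergence in this norm implies convergence of $\chi_r$ in $L^2(\rho_{r+1})$ for $r\le M$. By Lemma~\ref{lem:cauchy}(a),(b), it then implies locally uniform convergence of $\chi_0,\dots,\chi_{M-1}$ in the interior of $S$.

\paragraph{Variation of constants.}
Write $X=X_M$ and $U=(X(u_1),\dots,X(u_M))$. For $f\in\cV$ define
\[
c(f)=U^{-1}X(f).
\]
By Cramer's rule the components $c_j$ are symmetric and meromorphic in $S$. By \eqref{I1},
\begin{equation}
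Dc_j(f)=w_\cD\,\tau_j\,\cA f\quad\text{on }I.
\label{Dc}
\end{equation}
Away from the zeros of $\Xi_\cD$, the $c_j$ satisfy the bound defining $\cO(-1)$. So there is a unique vector $p(s)$ of rational functions with $c_j-p_j\in\cO(-1)$. It is the sum of the principal parts at those zeros, where for a zero at $s=\infty$ we take the polynomial part. Since $Dp=0$, Lemma~\ref{lem:cauchy}(b) gives
\begin{equation}
c_j(f)=p_j(s)-\frac1{2\pi}\int_I\frac{(w_\cD\tau_j\cA f)(y)\,s'(y)}{s+s(y)}\,dy .
\label{rep}
\end{equation}

Put $\sigma=(-1)^{M-1}$ and
\[
\cP f=\sum_jp_j(\sigma s)\,u_j .
\]
From $\chi_r(p_j(s)u_j)=p_j((-1)^rs)\chi_r(u_j)$ we get $X(\cP f)=Up=X(f)-U(c-p)$. Hence $\cP f\in\cV$, $c(\cP f)=p$, $\cP^2=\cP$ and $\cA\cP=0$. The range $\cN$ of $\cP$ corresponds to all those principal parts $p$ for which $Up$ is regular.

We claim that $\dim\cN=N$. Near any interior point of $R$, the matrix $U$ can be normalised to a holomorphic function of $\eta$. One averages its two determinations near the real axis, divides the odd rows by $s'$ near an end point of $I$, and divides $U$ by $s$ near a pole of $s$. By \eqref{I4} the determinant then vanishes to the same order as $\Xi_\cD$. The Smith normal form shows that this order is the dimension of the space of admissible principal parts at the point.

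Note also that the difference operator $\Pi(H)$ annihilates $\cN$. Thus no $f_n$ lies in $\cN$, and by \eqref{rep} no $\cA f_n$ vanishes identically.

\paragraph{The Parseval identity.}
First let $\cP f=0$, so that $c_j\in\cO(-1)$. We have $\beta_j/s'\in\cO(-1)$ by \eqref{growth}. For odd $M$, the first row of $X(f)=Uc$ reads $f=\sum c_ju_j$. Lemma~\ref{lem:cauchy}(d), \eqref{Dc} and \eqref{I3} give
\[
B(f,f_n)=\Pi(E_n)(f,f_n)=-\sum_j\int_Ic_jD\beta_j=\sum_j\int_I\beta_jDc_j=\int_Iw_\cD\,\cA f\,\cA f_n .
\]
For even $M$ the first row reads $f=\sum c_j^+u_j$. The same result then follows from
\[
0=\int_ID(c_j\beta_j)=\int_I\bigl(c_j^+D\beta_j+\beta_j^-Dc_j\bigr).
\]
Applying this to $f-\cP f$, we obtain for all polynomials $f$ and $g$
\begin{equation}
B(f,g)=\int_Iw_\cD\,\cA f\,\cA g\,dx+B(\cP f,g).
\label{pars0}
\end{equation}

In particular $B(\cP f,g)=B(f,\cP g)$ for polynomials. Finitely many of the functionals $B(\cdot,g)$, with $g$ a polynomial, separate the points of $\cN$. So $\cP$ is bounded on polynomials, and by \eqref{pars0} so is $\cA$ as a map into $L^2(w_\cD)$.

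Now let real polynomials converge to a real $f\in\cV$. Their images under $\cA$ and $\cP$ converge to some $F\in L^2(w_\cD)$ and $\Phi\in\cN$. Their vectors $c$ converge to $c(f)$ at the points of the open half strips where $U$ is finite and invertible. By \eqref{growth} and the reciprocal bound, $\tau_js'/(1+s)\in L^2(w_\cD)$, so we may pass to the limit in \eqref{rep}. Thus \eqref{rep} also holds with $F$ in place of $\cA f$ and $c(\Phi)$ in place of $p$. The Stieltjes inversion formula gives $F=\cA f$ and $\Phi=\cP f$.

Hence $\cA$ and $\cP$ are continuous on $\cV$, and \eqref{pars0} holds there. The idempotent $\cP$ is symmetric, so it is an orthogonal projection:
\begin{equation}
B(f,g)=\int_Iw_\cD\,\cA f\,\cA g\,dx+B(\cP f,\cP g)\qquad(f,g\in\cV).
\label{pars}
\end{equation}
Let $z_n$ be the coordinates of $\cP f_n$ in a real orthonormal basis of $\cN$. Then \eqref{pars} gives \eqref{orth}.

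\paragraph{Completeness and hermiticity.}
By \eqref{pars}, the map $f\mapsto(\sqrt{w_\cD}\cA f,\cP f)$ is an isometry from $\cV$ into $L^2(I)\oplus\cN$. Its range contains $0\oplus\cN$. We show that it also contains $(\eta^k\phi_{\cD0},0)$ for every $k\ge0$.

By Lemma~\ref{lem:cauchy}(c) there are $c_j\in\cO(-1)$ with
\[
Dc_j=\eta^kDc_j(f_0)=w_\cD\,\tau_j\,\eta^k\cA f_0 .
\]
As the $\tau_j$ are cofactors, $\sum_jX_{M-1}(u_j)\,Dc_j=0$. Define functions $\chi_0,\dots,\chi_{M-1}$ on $S$ by reading off the rows of $Uc$. For $r\equiv M\pmod 2$, the last relation shows that the definitions of $\chi_r$ on $S_+$ and $S_-$ agree on the real axis, and $D\chi_r=\rho_r\chi_{r+1}$ holds directly. For the remaining $r\le M-3$, the same relation gives $D\chi_r=\rho_r\chi_{r+1}$. So $f=\chi_0$ lies in $\cV$ and $c(f)=c$. Hence $\cP f=0$ and, by \eqref{Dc}, $\cA f=\eta^k\cA f_0$.

The functions $\eta^k\phi_{\cD0}$ span a dense subspace of $L^2(I)$, because $\phi_{\cD0}$ is non-zero almost everywhere and decays exponentially at infinite ends. So the isometry has dense range. Since the polynomials are dense in $\cV$, (ii) follows.

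If $N=0$, the $\phi_{\cD n}$ are orthogonal by \eqref{orth}. Conversely, if they are orthogonal, then $B(\cP f_n,f_m)=0$ for $m\ne n$, so $\cP f_n$ is a multiple of $f_n$. As $f_n\notin\cN$, we get $\cP f_n=0$ for all $n$. By continuity $\cP=0$, that is, $N=0$. This proves (iii).

\paragraph{Location of the zeros.}
Suppose that $\Xi_\cD$ vanishes at $x_0\in S_+$ and that $s_0=s(x_0)$ is not real. Take $b\ne0$ with $U(x_0)b=0$. Then
\[
\Phi=\sum_j\frac{b_ju_j}{\sigma s-s_0}
\]
is a non-zero element of $\cN$. Put $\tilde\beta_j=\beta_j$ for even $M$ and $\tilde\beta_j=\beta_j^-$ for odd $M$. Lemma~\ref{lem:cauchy}(b) gives
\begin{equation}
B(\Phi,f_n)=-\sum_jb_j\int_I\frac{D\beta_j}{\sigma s-s_0}\,dy
=\frac{2\pi}{s'(x_0)}\sum_jb_j\tilde\beta_j(x_0).
\label{eval}
\end{equation}
In the rest of this paragraph, $\chi_0$ and $\chi_1$ are evaluated at $x_0$ or $x_0-i\frac\gamma2$, as the even and odd rows of $X$ are. The last sum equals
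\[
\alpha_0(E_n)\chi_1(f_n)-\alpha_1(E_n)\chi_0(f_n),\qquad
\alpha_r(E)=\sum_jb_j\Pi_j(E)\chi_r(u_j).
\]
Expand $\alpha_r/\Pi$ at $E=\infty$. The equations $U(x_0)b=0$ then say that $\deg\alpha_0<\lfloor M/2\rfloor$ and $\deg\alpha_1<\lceil M/2\rceil$. Therefore
\[
B(\Phi,f_n)=\zeta\,X(f_n)(x_0)
\]
with a row vector $\zeta$ independent of $n$. Moreover $\zeta U(x_0)=0$, because $\Pi_j(e_k)=0$ for $j\ne k$ implies $\alpha_0(e_k)\chi_1(u_k)-\alpha_1(e_k)\chi_0(u_k)=0$.

By continuity, $B(\Phi,f)=\zeta X(f)(x_0)$ for all $f\in\cV$. But $X(\Phi^*)(x_0)=U(x_0)\bar b/(s_0-\bar s_0)$, so $B(\Phi,\Phi^*)=0$. This contradiction proves (i).

\paragraph{The masses.}
Under the assumptions of (iv), $c(f_m)$ has at most a simple pole at $x_k$. It is regular at $x_k-i\gamma$, since by Cramer's rule it is an entire function divided by $\Xi_\cD$. Let $\cP_kf_m$ be the part of $\cP f_m$ that comes from $x_k$. Formula \eqref{eval} applies to it. (If $x_k\in I$ and $M$ is odd, one passes to the boundary, which is allowed because $\sum_jb_jD\beta_j$ vanishes at $x_k$.) With \eqref{Dc} and \eqref{I3} we get
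\begin{align*}
B(\cP_kf_m,f_n)&=2\pi\sum_j\tilde\beta_j(x_k)\Res_{x_k}c_j(f_m)\\
&=2\pi i\sum_j\tilde\beta_j(x_k)\Res_{x_k-i\gamma/2}Dc_j(f_m)
=2\pi i\Res_{x_k-i\gamma/2}\phi_{\cD m}\phi_{\cD n}.
\end{align*}
This is \eqref{mass}. Each term is real. Being the residue of a product at a simple pole, it is a symmetric form of rank at most one. The sum of the $N$ terms is positive semi-definite of rank $N$, so each term is positive and has rank one. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Nodes and parameter ranges}
\label{sec:range}

\begin{proof}[Proof of Theorem~\ref{thm:nodes}]
We show by induction on $k$ that $\Omega[u_1,\dots,u_k,f]$ has at most $n$ zeros in $I$ for every non-zero real polynomial $f$ of degree at most $n$. This is clear for $k=0$. By \eqref{growth},
\[
F=\frac{\Omega[u_1,\dots,u_k,f]}{s'\,\Omega[u_1,\dots,u_{k-1}]}\in\cO(-1).
\]
By \eqref{I2}, $DF$ is $\Omega[u_1,\dots,u_{k-1},(H-e_k)f]$ times a function without zeros on $I$. So it has at most $n$ zeros there. The function $(s-s_*)F$ lies in $\cO(0)$, and $D((s-s_*)F)=-(s+s_*)DF$. By Lemma~\ref{lem:rolle}(a) it has at most $n+1$ zeros, so $F$ has at most $n$ zeros in $I$. Now apply Theorem~\ref{thm:main} and Lemma~\ref{lem:inter}.
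\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
The energies are negative, and $\lambda-\delta$ is an allowed set of parameters. For W and AW, the hypergeometric series \cite{kls} for the polynomial $\xi_v=P_v(\eta;\mathfrak{t}\lambda)$, $v\le d$, can be written as
\begin{equation}
\xi_v=C_v\sum_{k=0}^v\mu_k\prod_{i=0}^{k-1}(\epsilon_v-\epsilon_i)\,t_i(\eta),\qquad C_v\ne0,
\label{newton}
\end{equation}
where
\begin{align*}
\text{W}:\quad&\epsilon_v=v(v+1-a_1-a_2+a_3+a_4),&&t_i=\eta+(a_1-1-i)^2,\\
\text{AW}:\quad&\epsilon_v=q^{-v}+q^{v+1}a_3a_4/(a_1a_2),&&t_i=\tfrac12(q^{i+1}a_1^{-1}+q^{-i-1}a_1)-\eta .
\end{align*}
Up to a positive factor, $1/\mu_k$ is
\[
(-1)^k(2-a_1-a_2)_k(1-a_1+a_3)_k(1-a_1+a_4)_k\quad\text{or}\quad
(-1)^k\Bigl(\frac{q^2}{a_1a_2},\frac{qa_3}{a_1},\frac{qa_4}{a_1};q\Bigr)_k .
\]
The assumptions make the $\epsilon_v$ increasing and $\mu_0,\dots,\mu_d$ positive, both at $\lambda$ and at $\lambda-\delta$. In particular $\xi_v$ has no zero on $I$ at the parameters $\lambda-\delta$.

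The last statement also holds for cH with $v$ even. Put $\alpha=\frac32-a_1$, $\beta=a_2-\frac12$ and $b=2\alpha+2\beta>0$. The monic polynomials at these twisted parameters satisfy \cite{kls}
\[
p_{n+1}=xp_n-\frac{n(n+b-2)(n+2\alpha-1)(n+2\beta-1)}{4(2n+b-3)(2n+b-1)}\,p_{n-1}.
\]
The fraction is negative for $1\le n<v$. So $p_v$ is an even polynomial with positive coefficients.

\emph{One virtual state.} Let $u$ be the virtual state of degree $v$ for $\lambda-\delta$, and let $w_0,w_1$ also refer to $\lambda-\delta$ for the moment. The identity between $\xi_\ell(\eta;\lambda)$ and $\xi_\ell(\eta;\lambda+\delta)$ in \cite[\S\,2.3]{os10} states that
\[
Du=\text{const}\cdot\varphi\,\nu\xi_v/\Theta,
\]
with $\nu$ and $\xi_v$ taken at $\lambda$. The function $F=w_1Du/s'$ lies in $\cO(-1)$, and $DF=e\,w_0u/s'$ has no zero on $I$. By Lemma~\ref{lem:rolle}, the only zero of $(s-s_*)F$ in $R$ is a simple zero at $x_*$. Hence $\nu\xi_v$ has no zero in $R$.

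\emph{Several virtual states.} Every sublist of $\cD$ satisfies the same hypotheses, apart from the trivial one consisting of $v=0$. So we may assume that the claim holds for proper sublists. Let $\cC$ be $\cD$ without its last two members. Then $F=\Omega_\cD/(s'\Omega[\cC])$ lies in $\cO(0)$. By \eqref{I2}, $DF$ has no zero on $I$, since the energies are distinct. By Lemma~\ref{lem:rolle}(b), $F$ has no non-real zero in $R$ and is strictly monotone on the real segment.

The factors $\nu(x^{(k)})$ do not vanish in $S$, because $\theta>\frac M2$. So $F$ is a function without zeros times $Q(\eta(x^{(1)}),\dots,\eta(x^{(M)}))$, where
\[
Q(\eta_1,\dots,\eta_M)=\det\bigl(\xi_{v_j}(\eta_k)\bigr)\Big/\prod_{k<l}(\eta_l-\eta_k).
\]
It remains to show that this factor has the same non-zero sign at both ends of the real segment.

Let $t=t_{d-1}$, so that each $t_i-t$ with $i<d$ is a non-negative constant. Let $\Lambda$ be the half-line $t>0$. By \eqref{newton}, the matrix of coefficients of the $\xi_v/C_v$ in powers of $t$ is a product of three matrices.
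\begin{itemize}
\item The first is $\bigl(\prod_{i<k}(\epsilon_v-\epsilon_i)\bigr)_{v,k}$, the lower triangular factor of a Vandermonde matrix with increasing nodes.
\item The second is $\operatorname{diag}(\mu_k)$.
\item The third expands $\prod_{i<k}t_i$ in powers of $t$, and is a product of non-negative bidiagonal matrices.
\end{itemize}
All three have non-negative minors, so they do not increase the number of sign changes of a vector \cite{pinkus}. By Descartes' rule, a non-trivial real combination of $M$ of the $\xi_v$ has fewer than $M$ zeros in $\Lambda$. Hence $Q$ has no zero on $\Lambda^M$, coincident points included, and has constant sign there.

At a finite end of the real segment all $\eta(x^{(k)})$ are real, and they lie in $\Lambda$ because $\theta=d+\frac M2$. At the infinite end, for W, we have $\eta(x^{(k)})/x^2\to1$, and the top homogeneous part of $Q$ is a non-zero multiple of a Schur polynomial. So the sign there is that of $Q(\eta,\dots,\eta)$ for large $\eta$, which is again the same.
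\end{proof}

\subsection{Other Hamiltonians: the oscillation theorem}
\label{sec:osc}

We now leave the solvable systems. Let $I$ and $\eta$ be as in any of the three cases, with arbitrary $\gamma>0$. Let $w_0$ and $w_1$ be positive measurable functions on $I$, with $w_0$ integrable. We assume only that
\begin{equation}
K\text{ is a bounded integral operator from }L^2(w_1)\text{ to }L^2(w_0).
\label{hyp}
\end{equation}

For AW the kernel is bounded, so $K$ is compact as soon as $1/w_1$ is integrable. For cH and W, the kernel is $O(\min(1,e^{2\pi(|x|-|y|)/\gamma}))$ when $xy>0$, and $O(e^{-2\pi|y|/\gamma})$ otherwise. So \eqref{hyp} holds if $1/w_1$ is locally integrable and, at each infinite end, $w_j\asymp|x|^{p_j}e^{-c|x|}$ with $0<c<4\pi/\gamma$ and $p_0\le p_1$. If $p_0<p_1$ at each end, $K$ is compact.

Let $T$ be $K$ followed by the orthogonal projection onto the complement of the constants. By Stieltjes inversion, $T$ is injective and has dense range in that complement. We define $H$ to be $0$ on the constants and $(TT^*)^{-1}$ on their complement. This is the self-adjoint operator of the form $\int_Iw_1|Df|^2dx$ on the functions $f=c+Kh$, for which $Df=h$. If $K$ is compact, its spectrum is discrete.

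This operator realises the difference expression \eqref{H}. Indeed, by Lemma~\ref{lem:cauchy}, any solution of the difference equation with $f\in\cO(0)$, $w_1Df/s'\in\cO(-2)$ and finite norms is an eigenfunction.

\begin{theorem}
\label{thm:osc}
Assume \eqref{hyp}. The eigenvalues $0=E_0<E_1<\cdots$ of $H$ below its essential spectrum are simple. The eigenfunctions $f_n$ can be chosen real, and are holomorphic in the interior of $R$. For $m\le n$, a non-trivial real combination of $f_m,\dots,f_n$ has at least $m$ sign changes on $I$ and at most $n$ zeros in the interior of $R$. In particular $f_n$ has exactly $n$ zeros there. They are simple, lie on $I$, and interlace those of $f_{n+1}$.
\end{theorem}

\begin{proof}
List the eigenvalues with multiplicity. Choose real orthonormal $g_j$ with $T^*Tg_j=g_j/E_j$ for $j\ge1$, and put $f_0=1$ and $f_j=Tg_j$. For $x_0<\dots<x_n$ and $y_1<\dots<y_n$ in $I$, Cauchy's determinant gives
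\begin{multline*}
\det\bigl(1,k(x_i,y_1),\dots,k(x_i,y_n)\bigr)_{i=0}^n\\
=\frac{\prod_{i<l}(s(x_l)-s(x_i))\prod_{j<l}(s(y_l)-s(y_j))}{\prod_{i,j}(s(x_i)+s(y_j))}
\prod_j\frac{s'(y_j)}{2\pi}>0 .
\end{multline*}
Let $K_n$ be the integral operator with this kernel, acting between the $L^2$ spaces of ordered tuples. It is bounded, because $|k(x,y)|=\operatorname{sgn}(x-x_*)k(x,y)$. It sends $g_1\wedge\dots\wedge g_n$ to $f_0\wedge\dots\wedge f_n$, and $K_n^*K_n$ is a positive multiple of $\bigwedge^n(T^*T)$.

The norm of $\bigwedge^n(T^*T)$ is the eigenvalue $(E_1\cdots E_n)^{-1}$, and its kernel function is strictly positive. By the Perron-Frobenius theorem \cite[Thm.~XIII.43]{rs}, this eigenvalue is simple and its eigenfunction has one sign almost everywhere. Simplicity gives $E_n<E_{n+1}$. It also follows that $\det(f_j(x_i))$ has one sign on ordered tuples.

The functions $G_j=w_1g_j=E_j\int_Ik(x,\cdot)f_j(x)w_0(x)\,dx$ are analytic on $I$. Applying $K_n^*$ to $\det(f_j(x_i))$ shows that $\det(G_j(y_l))_{j,l=1}^n$ vanishes at no ordered tuple. So a non-trivial real combination of $g_1,\dots,g_n$ has at most $n-1$ sign changes. By Lemma~\ref{lem:rolle}(a), a non-trivial real combination of $f_0,\dots,f_n$ has at most $n$ zeros in the interior of $R$. Lemma~\ref{lem:inter} gives the rest.
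\end{proof}

\section{Summary and Comments}

The multi-indexed cH, W and AW polynomials are complete orthogonal systems for a positive definite inner product whenever the virtual energies are negative and the denominator of the weight has no real zero. The condition that the denominator have no zero in the strip, used until now as a sufficient one, is exactly the condition for the inner product to have no discrete part. It can be tested on the real segment. For general weights, Theorem~\ref{thm:osc} supplies the non-degeneracy and interlacing that are assumed in \cite{gos}.

Theorem~\ref{thm:main} also produces orthogonal systems that had been discarded. The exceptional cH polynomials are restricted to even $\ell$ in \cite{os10}, because a deforming polynomial of odd degree has a real zero. Such a zero only adds a positive mass, located at a non-real point. For example, take real $a_1>1$ and $a_2>0$, and $v=1$. Then $\xi\propto x$ and $x_1=0$, and \eqref{orth} for $n=m=0$ reads
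\begin{multline*}
4(a_1-1)^2\int_{\mathbb{R}}\frac{x^2}{x^2+\frac14}
\bigl|\Gamma(a_1-\tfrac12+ix)\Gamma(a_2+\tfrac12+ix)\bigr|^2dx\\
+2\pi(a_1-1)a_2\Gamma(a_1)^2\Gamma(a_2)^2=2(a_1-1)(2a_2+1)\,h_0 .
\end{multline*}
At $(a_1,a_2)=(\frac32,\frac12)$ this can be checked independently with Binet's formula for the trigamma function. The two terms are $\frac{4\pi}3-\frac{\pi^3}8$ and $\frac{\pi^3}8$, and $h_0=\frac{2\pi}3$.

Three questions are left open. For multi-indices of mixed type, Theorem~\ref{thm:main} decides hermiticity for any given parameters within its hypotheses, but we have no closed range like that of Theorem~\ref{thm:range}. We have not treated zeros on the boundary of $R$. Finally, we do not know whether Theorem~\ref{thm:nodes} remains true when only the last denominator is assumed to be free of zeros.

\end{document}
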